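\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\core}{\operatorname{core}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\mult}[1]{\langle #1\rangle}

\begin{document}

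\title{The number of colon ideals needed to compute the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local Gorenstein ring with infinite residue field and let $I$ be an ideal of analytic spread $\ell$ that satisfies the residual hypotheses of Polini and Ulrich. Fouli conjectured that, in any characteristic, $\core(I)$ is the intersection of the ideals $J^{n+1}:\sum_{b\in I}(J,b)^n$ attached to $\ell$ general minimal reductions $J$. We show that this fails in every such ring of dimension at least two and positive residue characteristic, and that no number depending only on $R$ can replace $\ell$. We then give bounds that do hold. In characteristic $p$ we determine the order of growth of the best bound as a function of the number of generators of $I$, and for $\ell\geq 3$ we determine it asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

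Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field $k$. An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r\geq0$. The minimal reductions of $I$ are the reductions generated by $\ell(I)$ elements, where the \emph{analytic spread} $\ell(I)$ is the dimension of the special fiber ring $\bigoplus_n I^n/\m I^n$ (\cite{NR}). The intersection of all of them is the \emph{core} of $I$, introduced by Rees and Sally (\cite{RS}). Formulas that express the core through a single reduction were found by Hyry and Smith, by Huneke and Trung, and by Polini and Ulrich (\cite{HySm}, \cite{HT}, \cite{PU}). We work under the hypotheses of \cite{PU}, which hold for every $\m$--primary ideal in a Gorenstein ring of positive dimension.

\begin{setting}\label{set}
The ring $R$ is Gorenstein and $I$ is an ideal with $g=\height I>0$ and $\ell=\ell(I)$. It satisfies $G_\ell$, and $\depth R/I^j\geq\dim R/I-j+1$ for $1\leq j\leq\ell-g$.
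\end{setting}

For a minimal reduction $J$ of $I$ put
\[
K_n(J)=\sum_{b\in I}(J,b)^n,\qquad L_n(J)=J^{n+1}:K_n(J),\qquad L(J)=\bigcap_{n\geq 0}L_n(J).
\]

\begin{theorem}[{\cite[Theorems 3.4, 4.4 and 4.5]{PU}}]\label{PU}
In Setting~\ref{set} one has $\core(I)\subset L(J)$. Equality holds if $\ell=1$, if $\operatorname{char}k=0$, or if $\operatorname{char}k>r_J(I)-\ell+g$.
\end{theorem}

Equality also holds if $\mu(I)\leq \ell+1$ (\cite[Remark 4.8]{PU}), or if $k$ is perfect and the special fiber ring has embedding dimension at most one at its minimal primes of dimension $\ell$ (\cite[Theorem 3.3]{FPU}). Fouli showed that it does not hold in general (\cite[Example 4.1]{F}). She also proved that the decreasing sequence $L_n(J)$ equals $L(J)$ for $n\geq s(J)$, where $s(J)$ is the reduction number with respect to $J$ of the ideal generated by $J$ and a generic element of $I$ (\cite[Theorem 3.4]{F}). On the basis of computer experiments she proposed the following formula.

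\begin{conjecture}[{\cite[Conjecture 4.4]{F}}]\label{conj}
In Setting~\ref{set}, $\core(I)=L(J_1)\cap\dots\cap L(J_\ell)$ for general minimal reductions $J_1,\dots,J_\ell$.
\end{conjecture}

Let $\nu(I)$ be the least $t\geq1$ such that $\core(I)=L(J_1)\cap\dots\cap L(J_t)$ for general minimal reductions $J_1,\dots,J_t$. It exists because $L(J)\subset J$ and, in Setting~\ref{set}, the core is a finite intersection of general minimal reductions (\cite[Theorem 4.5]{CPU}). The bound on $\nu(I)$ that comes from \cite{CPU} is expressed in terms of the core itself. The conjecture says that $\nu(I)\leq\ell$. Our first result disproves it in every ring where Theorem~\ref{PU} leaves it open.

\begin{theorem}\label{A}
Let $R$ be Cohen--Macaulay of dimension $d\geq2$ with $\operatorname{char}k=p>0$, and let $t\geq1$. There is an $\m$--primary ideal $I$ such that
\[
L(J_1)\cap\dots\cap L(J_t)\not\subset\core(I)
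\]
for every choice of minimal reductions $J_1,\dots,J_t$. One can require either that $r(I)\leq p$ or that $\mu(I)\leq d+2$.
\end{theorem}

Thus Conjecture~\ref{conj} holds for a Gorenstein ring $R$ if and only if $\dim R\leq1$ or $\operatorname{char}k=0$. By the results quoted above, neither $p$ nor $d+2$ can be lowered in Theorem~\ref{A}.

We next ask what should replace $\ell$. Let $s(I)$ be the least integer $s$ such that $s(J)\leq s$ for a general minimal reduction $J$.

\begin{theorem}\label{B}
In Setting~\ref{set} write $c=\mu(I)-\ell$ and $s=s(I)$.
\begin{enumerate}
\item[(a)] In any characteristic, $\nu(I)\leq\binom{c+s}{s}^{\ell-1}$.
\item[(b)] If $R$ has prime characteristic $p$, then $\nu(I)\leq(1+\ell cs)^E$, where
\[
E=(\ell-1)(p-1)e,\qquad e=\lfloor\log_p(s+1)\rfloor .
\]
\end{enumerate}
\end{theorem}

For $\ell=1$ both bounds equal $1$, in agreement with Theorem~\ref{PU}. The exponent $E$ is optimal, and for $\ell\geq3$ we also find the optimal leading coefficient.

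\begin{theorem}\label{C}
Fix a prime $p$ and integers $\ell\geq2$ and $s\geq p-1$. Define $e$ and $E$ as above, and put
\[
\kappa=\frac{(p-1)!}{(\ell(p-1))!\,\binom{p+\ell-2}{\ell-1}} .
\]
Let $B(c)$ be the maximum of $\nu(I)$ over all ideals as in Setting~\ref{set}, in rings of characteristic $p$, with $\ell(I)=\ell$, $\mu(I)\leq\ell+c$ and $s(I)\leq s$.
\begin{enumerate}
\item[(a)] As $c\to\infty$ one has $(\kappa^e-o(1))\,c^E\leq B(c)\leq(1+\ell cs)^E$.
\item[(b)] If $\ell\geq3$, then $B(c)\sim\kappa^ec^E$.
\item[(c)] If $s+1=q$ is a power of $p$, then for every $c$ the maximum is attained by the maximal ideal of the complete intersection
\[
R_q=k[u_1,\dots,u_\ell,y_1,\dots,y_c]_{(u,y)}/(y_1^q,\dots,y_c^q).
\]
\end{enumerate}
\end{theorem}

In Section~\ref{secN} we attach a local cohomology class to each minimal reduction, as in the work of Lipman and Teissier (\cite{LT}) and of Hyry and Smith (\cite{HySm}). Its Taylor expansion satisfies a divided power form of the equations of John (\cite{J}), and this reduces the upper bounds to an interpolation problem for polynomials in a matrix of variables. Section~\ref{secS} treats that problem. It uses Alon's Combinatorial Nullstellensatz (\cite{Al}) and an argument of Blomenhofer and Casarotti (\cite{BC}). In Section~\ref{secEx} we realize the interpolation problem by ideals and prove Theorems~\ref{A} and~\ref{C}.

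We end the introduction by explaining the remaining terminology. The number of generators of $I$ is $\mu(I)$. The condition $G_\ell$ asks that $\mu(I_{\mathfrak p})\leq\dim R_{\mathfrak p}$ for all $\mathfrak p\in V(I)$ with $\dim R_{\mathfrak p}<\ell$. The least $r$ with $I^{r+1}=JI^r$ is $r_J(I)$, and $r(I)$ is its minimum over all minimal reductions $J$. Elements of $I$ are \emph{general} if the residues of their coefficients, with respect to fixed generators of $I$, lie in a suitable dense open set. If $I=(v_1,\dots,v_m)$, a \emph{generic} element is $\sum Y_jv_j\in R[Y]_{\m R[Y]}$. A general $J$ satisfies $r_J(I)=r(I)$, so the determinant trick gives $s(I)<\mu(I^{r(I)})$.

\section{The module $N$}\label{secN}

We first fix notation for polynomials in an $\ell\times c$ matrix of variables $Z$. A \emph{type} is a pair $(a,\alpha)\in\mathbb N^\ell\times\mathbb N^c$ with $|a|=|\alpha|$, where $|\cdot|$ is the sum of the entries. A matrix $M\in\mathbb N^{\ell\times c}$ has type $(a,\alpha)$ if $a$ lists its row sums and $\alpha$ lists its column sums. In this case put
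\[
\mult M=\frac{\prod_i a_i!}{\prod_{i,j}M_{ij}!},\qquad \mult\alpha=\frac{|\alpha|!}{\prod_j\alpha_j!}.
\]
The Hasse derivatives $\partial_M$ are defined by $\Phi(X+Z)=\sum_M\partial_M\Phi(X)Z^M$. Summing over the matrices $M$ of type $(a,\alpha)$, we set
\[
\partial_{a,\alpha}=\sum_M\partial_M,\qquad P_{a,\alpha}=\sum_M\mult M Z^M .
\]
Thus $P_{a,\alpha}$ is the coefficient of $Y^\alpha$ in $\prod_i(\sum_jZ_{ij}Y_j)^{a_i}$. Setting all $Z_{ij}=1$ shows that $\sum_M\mult M=\mult\alpha$.

Let $C$ be the set of matrices of rank at most one. Since
\[
\Phi\bigl(z+(u_iv_j)\bigr)=\sum_{a,\alpha}\partial_{a,\alpha}\Phi(z)\,u^av^\alpha,
\]
a polynomial $\Phi$ over an infinite field vanishes on $z+C$ if and only if $\partial_{a,\alpha}\Phi(z)=0$ for all types.

\begin{definition}\label{def}
Let $\cG$ be a finite dimensional space of polynomials in $Z$ over an infinite field. Matrices $z_1,\dots,z_t$ \emph{separate} $\cG$ if no nonzero element of $\cG$ vanishes on all the sets $z_j+C$. Let $\delta(\cG)$ be the least $t\geq1$ for which such matrices exist.

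Let $\cP$ be the span of all $P_{a,\alpha}$. For fixed $s$ let $\cV$ be the space of polynomials killed by every $\partial_{a,\alpha}$ with $|a|>s$, and let $\cS=\cV\cap\cP$.
\end{definition}

A matrix $M$ supported in one row or in one column is the only matrix of its type, so $\partial_M=\partial_{a,\alpha}$ for it. Therefore
\begin{equation}\label{deg}
\text{every $\Phi\in\cV$ has degree at most $s$ in each row and each column of $Z$.}
\end{equation}
Separation is a rank condition, and the spaces $\cV$ and $\cS$ are defined over the prime field. Hence $\delta(\cV)$ and $\delta(\cS)$ depend only on $\ell$, $c$, $s$ and the characteristic.

Now let $I=(f_1,\dots,f_\ell,y_1,\dots,y_c)$, where $(f)$ is a minimal reduction of $I$. The generators need not be minimal. Let $\cR=\bigoplus_{n\geq0}I^n$ and $H=H^\ell_{\cR_+}(\cR)$. We regard generators of $I$ as elements of $\cR_1$. If $h_1,\dots,h_\ell$ generate a reduction and $u\in\cR$, the \v Cech complex of $h$ gives a class
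\[
[u/h^{a+1}]=[u/h_1^{a_1+1}\cdots h_\ell^{a_\ell+1}]\in H .
\]
These classes are compatible with ring homomorphisms.

Let $X$ be an $\ell\times c$ matrix of variables and $F_i=f_i-\sum_jX_{ij}y_j$. For large $r$ the module $I^{r+1}R[X]/(F)I^rR[X]$ vanishes at $(\m,X)$ by Nakayama's lemma. So it is killed by some $\Delta\in R[X]$ with $\Delta(0)$ a unit. Put $T=R[X]_\Delta$. Then $(F)$ is a reduction of $IT$, and flat base change gives a class
\[
\eta=[1/F_1\cdots F_\ell]\in H_{-\ell}\otimes_RT .
\]
If $\lambda\in R^{\ell\times c}$ and $\Delta(\lambda)$ is a unit, then $J_\lambda=(F(\lambda))$ is a minimal reduction and we may evaluate at $\lambda$. Row reduction shows that the general minimal reductions of $I$ are the ideals $J_\lambda$ with general residue $\bar\lambda\in k^{\ell\times c}$.

\begin{lemma}\label{taylor}
If $M$ has type $(a,\alpha)$, then
\begin{equation}\label{eqtaylor}
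\partial_M\eta=\mult M\,[y^\alpha/F^{a+1}],\qquad \partial_{a,\alpha}\eta=\mult\alpha\,[y^\alpha/F^{a+1}].
\end{equation}
Let $h=F(\lambda)$, and let $N_n(\lambda)$ be the $R$--module generated by the $(\partial_{a,\alpha}\eta)(\lambda)$ with $|a|\leq n$. Then $N_n(\lambda)$ is also generated by the classes $[u/h^{a+1}]$ with $u\in K_n(J_\lambda)\subset\cR_n$ and $|a|=n$.
\end{lemma}

\begin{proof}
The homomorphism $T\to T[Z]/(Z)^{n+1}$ given by $X\mapsto X+Z$ sends $F_i$ to $F_i-b_i$, where $b_i=\sum_jZ_{ij}y_j$ is nilpotent. The sequences $F$ and $F-b$ therefore have the same \v Cech complex, and
\[
[1/(F_1-b_1)\cdots(F_\ell-b_\ell)]=\sum_a[b_1^{a_1}\cdots b_\ell^{a_\ell}/F^{a+1}].
\]
Comparing coefficients gives \eqref{eqtaylor}. By \cite[Lemma 2.2]{F}, the ideal $K_n(J_\lambda)$ is generated by the elements $\mult\alpha h^\beta y^\alpha$ with $|\beta|+|\alpha|=n$. The last assertion follows because
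\begin{equation}\label{cancel}
[h^\beta u/h^{a+1}]=\begin{cases}[u/h^{a-\beta+1}]&\text{if $\beta\leq a$ entrywise,}\\0&\text{otherwise.}\end{cases}\qedhere
\end{equation}
\end{proof}

The next lemma shows that $\eta(\lambda)$ determines $J_\lambda$. It is clear when $J_\lambda$ is generated by a regular sequence, so its proof is needed only if $\ell>g$.

\begin{lemma}\label{kernel}
In Setting~\ref{set} let $J=(h_1,\dots,h_\ell)$ be a minimal reduction and $x\in I=\cR_1$. If $[x/h_1\cdots h_\ell]=0$ in $H$, then $x\in J$.
\end{lemma}

\begin{proof}
The hypothesis means that for some $m\geq1$,
\begin{equation}\label{limit}
x(h_1\cdots h_\ell)^{m-1}\in(h_1^m,\dots,h_\ell^m)I^{n},\qquad n=(\ell-1)(m-1).
\end{equation}
If $\ell=1$ we cancel the regular element $h_1^{m-1}$. Assume that $\ell\geq2$ and $J\neq I$, and put $\bb=J:I$. By \cite[Remark 4.3]{PU}, $\height\bb\geq\ell$ and $G=\operatorname{gr}_J(R)$ is Cohen--Macaulay.

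Let $A=R[J\theta,\theta^{-1}]$ and $\cc=(\bb,J\theta)A$. Let $Y$ be the blowup of $J$ and let $W\subset Y$ be the preimage of $V(\bb)$. We use the Sancho de Salas sequence (see \cite{L})
\[
\cdots\to H^i_\cc(A)_j\to H^i_\bb(A_j)\to H^i_W(Y,\cO(j))\to H^{i+1}_\cc(A)_j\to\cdots ,
\]
which arises by applying $\mathrm R\Gamma_\bb$ to the augmented \v Cech complex of $h_1\theta,\dots,h_\ell\theta$ on $A$. As $G/\cc G=R/\bb$, the ideal $\cc G$ has grade at least $\ell$. Hence $\theta^{-1}$ acts injectively on $H^i_\cc(A)$ for $i\leq\ell$. This module therefore embeds in its localization $H^i_\bb(R)[\theta,\theta^{-1}]$, and the embedding factors through $H^i_\bb(A)$. It follows that $H^i_\cc(A)=0$ for $i<\ell$ and that $H^\ell_\cc(A)\to H^\ell_\bb(A)$ is injective. Thus
\[
H^i_W(Y,\cO(j))\cong H^i_\bb(A_j)\qquad\text{for $i<\ell$ and all $j$.}
\]
In particular these modules vanish for $j\leq0$. For $j\geq0$ the module $I^j/J^j$ is $\bb$--torsion and $H^0_\bb(I^j)=0$. So $I^j/J^j$ embeds in $H^1_\bb(J^j)=H^1_W(Y,\cO(j))$, compatibly with multiplication by the $h_i$. Let $\bar x\in H^1_W(Y,\cO(1))$ be the image of $x$.

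The Koszul complex of $h_1^m,\dots,h_\ell^m$ gives an exact sequence
\[
0\to\cO(1-\ell)\to\cdots\to\cO(n)^{\ell}\to\cO(n+m)\to0
\]
on $Y$. The composite $\rho_m\colon H^1_W(Y,\cO(n+m))\to H^\ell_W(Y,\cO(1-\ell))$ of its connecting maps kills the image of $H^1_W(Y,\cO(n))^\ell$. The standard map from the complex for exponent $1$ to the complex for exponent $m$ is the identity on the left and multiplication by $(h_1\cdots h_\ell)^{m-1}$ on the right. By \eqref{limit} we get $\rho_1(\bar x)=\rho_m((h_1\cdots h_\ell)^{m-1}\bar x)=0$. But $\rho_1$ is injective, because $H^i_W(Y,\cO(1-i))=0$ for $1\leq i<\ell$. Hence $\bar x=0$, that is, $x\in J$.
\end{proof}

\begin{theorem}\label{degen}
In Setting~\ref{set} assume that $\mu(I)\leq\ell+c$ and $s(I)\leq s$. Then $\nu(I)\leq\delta(\cV)$. If $R$ has prime characteristic, then $\nu(I)\leq\delta(\cS)$. Here $\cV$ and $\cS$ are formed over $k$.
\end{theorem}

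\begin{proof}
Write $\eta=\Theta/\Delta^m$ with $\Theta\in H_{-\ell}[X]$, and let $N$ be the finite $R$--module generated by the coefficients of $\Theta$. All derivatives of $\eta$ lie in $N\otimes T$. Hence $N(\lambda)=\bigcup_nN_n(\lambda)$ is contained in $N$.

\emph{Step 1. If $N(\lambda_1)+\dots+N(\lambda_t)=N$, then $\bigcap_jL(J_{\lambda_j})=\core(I)$.}
Let $x$ lie in the intersection. Then $x\in I$, and we regard it as an element of $\cR_1$. Since $xK_n(J_{\lambda_j})\subset J_{\lambda_j}^{n+1}$, Lemma~\ref{taylor} and \eqref{cancel} give $xN_n(\lambda_j)=0$ for all $n$ and $j$. Hence $xN=0$, and $x\eta(\lambda)=0$ whenever $\Delta(\lambda)$ is a unit. By Lemma~\ref{kernel}, $x$ lies in all these $J_\lambda$. So $x\in\core(I)$ by \cite[Theorem 4.5]{CPU}. The opposite inclusion is Theorem~\ref{PU}.

\emph{Step 2. A space of initial forms.}
Choose a basis of $N/\m N$ and let $\varphi=(\varphi_1,\dots,\varphi_\tau)$ be the image of $\eta$ in $N/\m N\otimes T=(k[X]_{\bar\Delta})^\tau$. The $\varphi_i$ are linearly independent over $k$, since the coefficients of $\Theta$ span $N/\m N$. Let $K=k(X)$. The entries of $X+Z$ are algebraically independent over $K$, so the series $\varphi_i(X+Z)\in K[[Z]]$ are linearly independent over $K$. Choose a basis $\psi_1,\dots,\psi_\tau$ of their $K$--span whose forms of lowest degree $\Phi_1,\dots,\Phi_\tau$ are linearly independent. Put $m_i=\deg\Phi_i$, and let $\cG\subset K[Z]$ be the span of the $\Phi_i$.

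We claim that $\cG\subset\cV$. Fix a type $(a,\alpha)$ with $n=|a|>s$. For general $\lambda$ one has $K_n(J_\lambda)=J_\lambda^{n-s}K_s(J_\lambda)$ by the proof of \cite[Theorem 3.4]{F}. Hence $N_n(\lambda)=N_s(\lambda)$ by Lemma~\ref{taylor} and \eqref{cancel}. So at a general point the vector $\partial_{a,\alpha}\varphi$ is in the span of the vectors $\partial_{a',\alpha'}\varphi$ with $|a'|\leq s$. Comparing ranks, the same is true over $K$. Substituting $X+Z$ for $X$ gives
\[
\partial_{a,\alpha}\psi_i=\sum_{|a'|\leq s}g_{a',\alpha'}\,\partial_{a',\alpha'}\psi_i,\qquad g_{a',\alpha'}\in K[[Z]].
\]
The right side has order at least $m_i-s>m_i-n$. Therefore $\partial_{a,\alpha}\Phi_i=0$, as claimed.

Suppose that $R$ has characteristic $p$. If $p$ divides $\mult M$ for all $M$ of type $(a,\alpha)$, then all these $\partial_M\eta$ vanish by \eqref{eqtaylor}. Otherwise some $\mult M$ is a unit and $[y^\alpha/F^{a+1}]\in N\otimes T$. In both cases there is $\gamma_{a,\alpha}\in K^\tau$ with $\partial_M\varphi=\mult M\gamma_{a,\alpha}$ for all $M$ of this type. Thus $\varphi(X+Z)=\sum\gamma_{a,\alpha}P_{a,\alpha}(Z)$, and $\cG\subset\cS$.

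\emph{Step 3. One has $\nu(I)\leq\delta(\cG)$.}
Let $z_1,\dots,z_t\in K^{\ell\times c}$ separate $\cG$. Then the matrix $(\partial_{a,\alpha}\Phi_i(z_j))$, with rows indexed by $i$ and columns by $(j,a,\alpha)$, has rank $\tau$. In $K((\varepsilon))$ we have
\[
(\partial_{a,\alpha}\psi_i)(\varepsilon z_j)=\varepsilon^{m_i-|a|}\bigl(\partial_{a,\alpha}\Phi_i(z_j)+O(\varepsilon)\bigr).
\]
After scaling rows and columns and changing basis, we see that $((\partial_{a,\alpha}\varphi_i)(X+\varepsilon z_j))$ has rank $\tau$. So, for independent matrices of variables $X^{(1)},\dots,X^{(t)}$, some $\tau\times\tau$ minor of $((\partial_{a,\alpha}\varphi_i)(X^{(j)}))$ is nonzero. Hence for general $\lambda_1,\dots,\lambda_t$ the modules $N(\lambda_j)$ span $N/\m N$. Nakayama's lemma and Step~1 finish the proof.
\end{proof}

\section{The space $\cS$}\label{secS}

In this section the base field is infinite. It has characteristic $p$, except in Theorem~\ref{grid}(a). The numbers $e$, $E$ and $\kappa$ are as in the introduction.

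Differentiating the product that defines $P_{a',\alpha'}$ shows that, for $M$ of type $(a,\alpha)$,
\begin{equation}\label{derP}
\partial_MP_{a',\alpha'}=\mult M\prod_i\binom{a'_i}{a_i}P_{a'-a,\alpha'-\alpha},
\end{equation}
where a $P$ with a negative index is zero. Consequently $\cP$ is stable under translations of $Z$, and
\begin{equation}\label{john}
\mult\alpha\,\partial_M=\mult M\,\partial_{a,\alpha}\quad\text{on }\cP,\qquad
\Bigl(\partial_{a,\alpha}\sum\gamma_{a',\alpha'}P_{a',\alpha'}\Bigr)(0)=\mult\alpha\gamma_{a,\alpha}.
\end{equation}

Write the entries of $M$ in base $p$. If the digit of $p^h$ in $M_{ij}$ is $m$, we say that $M$ has $m$ \emph{tokens of level $h$} at $(i,j)$. By the theorems of Kummer and Lucas:
\begin{itemize}
\item $\mult M\neq0$ if and only if each row has at most $p-1$ tokens of each level;
\item $\partial_{M'}Z^M\neq0$ if and only if $M'$ arises from $M$ by deleting tokens;
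\item if $M$ has type $(a,\alpha)$ and at most $p-1$ tokens of each level in all, then $\mult\alpha\neq0$.
\end{itemize}
A \emph{trimming} of $M$ is a matrix obtained by deleting, at each level with more than $p-1$ tokens, all but $p-1$ of them.

\begin{lemma}\label{trim}
Let $Z^M$ be a monomial of $\Phi\in\cS$ and let $M'$ be a trimming of $M$. Then $|M'|\leq s$, at most $e$ levels of $M$ carry $p-1$ or more tokens, and $M'$ arises by deleting at most $E$ tokens.
\end{lemma}

\begin{proof}
Let $(a',\alpha')$ be the type of $M'$. We have $\partial_{M'}\Phi\neq0$ and $\mult{\alpha'}\neq0$. So $\partial_{a',\alpha'}\Phi\neq0$ by \eqref{john}, and $|M'|\leq s<p^{e+1}-1$. Each level with $p-1$ or more tokens gives a digit $p-1$ of $|M'|$, so there are at most $e$ such levels. Since $\mult M\neq0$, each level carries at most $\ell(p-1)$ tokens, of which at most $(\ell-1)(p-1)$ are deleted.
\end{proof}

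Together with Theorem~\ref{degen}, the next result proves Theorem~\ref{B}.

\begin{theorem}\label{grid}
{\rm(a)} In any characteristic, $\delta(\cV)\leq\binom{c+s}{s}^{\ell-1}$.

{\rm(b)} In characteristic $p$, $\delta(\cS)\leq(1+\ell cs)^E$.
\end{theorem}

\begin{proof}
Fix distinct scalars $\zeta_0,\dots,\zeta_s$. For a matrix $Q$ with entries in $\{0,\dots,s\}$ put $z_Q=(\zeta_{Q_{ij}})$. Let $0\neq\Phi\in\cV$ and let $Z^M$ be a monomial of $\Phi$ of maximal degree. If $M'$ satisfies $\partial_{M'}Z^M\neq0$, then $Z^{M-M'}$ is a monomial of maximal degree of $\partial_{M'}\Phi$. By the Combinatorial Nullstellensatz (\cite[Theorem 1.2]{Al}) there is a matrix $Q\leq M-M'$ with $\partial_{M'}\Phi(z_Q)\neq0$.

(a) Let $M'$ consist of the first row of $M$. Then $\partial_{M'}$ is one of the $\partial_{a,\alpha}$, so $\Phi$ does not vanish on $z_Q+C$. The first row of $Q$ is zero and by \eqref{deg} its other rows have sum at most $s$. There are $\binom{c+s}{s}^{\ell-1}$ such matrices $Q$, and the corresponding $z_Q$ separate $\cV$.

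(b) If $\Phi\in\cS$, let $M'$ be a trimming of $M$. By \eqref{john}, again $\Phi$ does not vanish on $z_Q+C$. By Lemma~\ref{trim} and \eqref{deg}, $Q$ has at most $E$ nonzero entries, each at most $s$. There are at most $(1+\ell cs)^E$ such matrices.
\end{proof}

To find the leading coefficient we use symmetry. Consider the group generated by the translations of $Z$, the scalings of its rows and columns, and the permutations of its columns. It preserves $\cS$ and permutes the sets $z+C$. We call a subspace of $\cS$ \emph{stable} if this group preserves it. The following lemma adapts the stationarity lemma of Blomenhofer and Casarotti (\cite[Section 3]{BC}), which builds on work of \AA dlandsvik and Nenashev, to a representation that need not be irreducible.

\begin{lemma}\label{stat}
There is a nonzero stable subspace $\cG\subset\cS$ with
\[
\delta(\cS)\leq\frac{\dim\cG}{\dim\cG|_C}+\dim\cS|_C .
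\]
\end{lemma}

\begin{proof}
Let $W$ be the dual of $\cS$, and let $W_z\subset W$ be spanned by the functionals $\Phi\mapsto\partial_{a,\alpha}\Phi(z)$. Each $W_z$ has dimension $n_0=\dim\cS|_C$. Let $d_m$ be the maximal dimension of $W_{z_1}+\dots+W_{z_m}$, which is attained on a dense open set. The increments $i_m=d_m-d_{m-1}$ do not increase, $i_1=n_0$, and $\delta(\cS)$ is the last $m$ with $i_m>0$. If the positive increments are distinct, then $\delta(\cS)\leq n_0$ and we are done. Otherwise let $m$ be maximal with $i_m=i_{m+1}>0$. Then $\delta(\cS)\leq m+n_0$.

Let $W'$ be the intersection of all the sums $W_{z_1}+\dots+W_{z_{m-1}}$ that have dimension $d_{m-1}$. By semicontinuity of rank, it suffices to intersect over a dense open set of tuples. The annihilator $\cG$ of $W'$ is stable, and it is nonzero because $d_{m-1}<\dim W$.

Choose general $z_0,\dots,z_m$, and then general $z_{m+1},\dots,z_{2m-1}$. Fix $i\leq m$. For every set $A$ of $m-1$ or $m$ indices different from $i$, the space $W_{z_i}\cap\sum_{j\in A}W_{z_j}$ has dimension $n_0-i_m$. Adding and removing one index at a time, we see that it does not depend on $A$. Taking $A=\{m+1,\dots,2m-1\}$ and letting these last points vary, we obtain
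\[
W_{z_i}\cap\sum_{j\leq m,\ j\neq i}W_{z_j}\ \subset\ W'\ \subset\ \sum_{j\leq m,\ j\neq i}W_{z_j}.
\]
So the images of $W_{z_0},\dots,W_{z_m}$ in $W/W'$, the dual of $\cG$, form a direct sum. Each has dimension $\dim\cG|_C$. Hence $(m+1)\dim\cG|_C\leq\dim\cG$.
\end{proof}

\begin{theorem}\label{asym}
Fix $p$, $\ell\geq3$ and $s\geq p-1$. Then $\delta(\cS)\leq\kappa^ec^E+O(c^{E-1})$.
\end{theorem}

\begin{proof}
By \eqref{john}, $\dim\cS|_C$ is at most the number of types with $|a|\leq s$ and $\mult\alpha\neq0$. For such a type the number of nonzero entries of $\alpha$ is at most the digit sum of $|\alpha|$, which is less than $(e+1)(p-1)\leq E$. Hence $\dim\cS|_C=O(c^{E-1})$.

Let $\cG\subset\cS$ be nonzero and stable. Being stable under scalings, $\cG$ has a basis $\{P_{a,\alpha}:(a,\alpha)\in\Sigma\}$. Let $\Sigma_0\subset\Sigma$ consist of the types with $\mult\alpha\neq0$, so that $\dim\cG|_C=|\Sigma_0|$ by \eqref{john}. By Lemma~\ref{stat} it suffices to show that
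\[
|\Sigma|\leq(\kappa^ec^E+O(c^{E-1}))\,|\Sigma_0|,
\]
with an implied constant independent of $\cG$.

For each $(a,\alpha)\in\Sigma$ choose a monomial $Z^M$ of $P_{a,\alpha}$. Every trimming $M'$ of $M$ has its type $(a',\alpha')$ in $\Sigma_0$. Indeed, $\partial_{M-M'}P_{a,\alpha}$ lies in $\cG$, and by \eqref{derP} it is a nonzero multiple of $P_{a',\alpha'}$. We distinguish two kinds of types.

First consider the types for which some trimming empties fewer than $E$ columns of $M$. Since $|a|\leq\ell s$, the set $\Sigma$ consists of a bounded number of orbits under column permutations. If $\alpha$ has $m$ nonzero entries, its orbit has at most $c^m$ elements. The orbit of $(a',\alpha')$ lies in $\Sigma_0$ and has at least $\binom c{m'}$ elements, where $m-E<m'\leq m$. So there are $O(c^{E-1})|\Sigma_0|$ types of the first kind.

For the remaining types, every trimming empties $E$ columns. By Lemma~\ref{trim} there are then exactly $e$ \emph{full} levels, each with $p-1$ tokens in every row, and all other levels have fewer than $p-1$ tokens. Moreover each token of a full level is alone in its column, since some trimming deletes it. Permuting the columns that belong to one full level gives another monomial of $P_{a,\alpha}$. At each full level we may therefore prescribe both the $p-1$ columns that survive and the numbers of surviving tokens in the $\ell$ rows. In this way $(a,\alpha)$ yields
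\[
\left[\binom{\ell(p-1)}{p-1}\binom{p+\ell-2}{\ell-1}\right]^e
\]
distinct elements of $\Sigma_0$.

Conversely, suppose that $(a',\alpha')$ arises in this way. The full levels are the positions of the digits $p-1$ in $|a'|$. We recover $a$ by raising the digits of each $a'_i$ at these positions to $p-1$. The vector $\alpha$ is obtained from $\alpha'$ by changing $(\ell-1)(p-1)$ zeros to $p^h$, for each full level $h$. So $(a',\alpha')$ arises from at most $\bigl[c^{(\ell-1)(p-1)}/((\ell-1)(p-1))!\bigr]^e$ types. Double counting shows that there are at most $\kappa^ec^E|\Sigma_0|$ types of the second kind.
\end{proof}

For $q=p^e$ let $\cP_q$ be the span of the $P_{a,\alpha}$ with $\alpha_j<q$ for all $j$.

\begin{proposition}\label{lower}
If $\ell\geq2$ and $e\geq1$, then $\delta(\cP_q)\geq(\kappa^e-o(1))\,c^E$.
\end{proposition}

\begin{proof}
Let $a=(q-1,\dots,q-1)$. Let $\cG\subset\cP_q$ be spanned by the $P_{a,\alpha}$ in which, for each $h<e$, exactly $\ell(p-1)$ entries of $\alpha$ equal $p^h$, while all other entries are zero. These polynomials are nonzero, so
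\[
\dim\cG\sim\bigl[c^{\ell(p-1)}/(\ell(p-1))!\bigr]^e .
\]
If $Z^M$ occurs in one of them, then $M$ has $\ell(p-1)e$ tokens and the same number of nonzero columns. Thus no column holds two tokens.

By \eqref{derP}, every translate of $\cG$ lies in the span of the $P_{a',\alpha'}$ whose type is that of a matrix $M'$ obtained from such an $M$ by deleting tokens. If $\mult{\alpha'}\neq0$, then $M'$ has at most $p-1$ tokens of each level. So by \eqref{john}, vanishing on $z+C$ imposes at most
\[
\left[\sum_{i<p}\binom ci\binom{i+\ell-1}{\ell-1}\right]^e\sim\left[\binom{p+\ell-2}{\ell-1}\frac{c^{p-1}}{(p-1)!}\right]^e
\]
linear conditions on $\cG$. Dividing $\dim\cG$ by this number gives the claim.
\end{proof}

\section{Examples}\label{secEx}

All our examples come from the following converse to Theorem~\ref{degen}.

\begin{lemma}\label{realize}
Let $R$ be Cohen--Macaulay with system of parameters $f_1,\dots,f_\ell$. Let $I=(f,y_1,\dots,y_c)$ be $\m$--primary, and assume that the $y_j$ are nilpotent in the special fiber ring of $I$. Then the minimal reductions of $I$ are the ideals $J_\lambda$ with $\lambda\in R^{\ell\times c}$.

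Let $\xi\neq0$ be a socle element of $H^\ell_\m(R)$ and let $\Sigma$ be a finite set of types. Assume that for each $(a,\alpha)\in\Sigma$ there is $x_{a,\alpha}\in R$ such that, for all types $(a',\alpha')$,
\begin{equation}\label{dual}
[x_{a,\alpha}y^{\alpha'}/f^{a'+1}]=\begin{cases}\xi&\text{if }(a',\alpha')=(a,\alpha),\\0&\text{otherwise}\end{cases}
\end{equation}
in $H^\ell_\m(R)$. If $\bar\lambda_1,\dots,\bar\lambda_t$ do not separate the $k$--span of $\{P_{a,\alpha}:(a,\alpha)\in\Sigma\}$, then $\bigcap_jL(J_{\lambda_j})\not\subset\core(I)$.
\end{lemma}

\begin{proof}
Modulo its nilradical the special fiber ring is a polynomial ring in the $f_i$, which gives the first assertion. The nilpotence also shows that $I^{r+1}R[X]/(F)I^rR[X]$ vanishes modulo $\m$ for large $r$. So we may take $\Delta\in1+\m R[X]$. Using the natural map $\cR\to R$, we regard $\eta$ as an element of $H^\ell_\m(R)\otimes T$.

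Let $\Phi=\sum\bar\gamma_{a,\alpha}P_{a,\alpha}$ be a nonzero element of the span that vanishes on each $\bar\lambda_j+C$, and put $x=\sum\gamma_{a,\alpha}x_{a,\alpha}$. By \eqref{eqtaylor} and \eqref{dual}, $x\eta$ and $\Phi(X)\xi$ have the same Taylor series at $X=0$. After multiplication by a power of $\Delta$ both are polynomials, and therefore $x\eta=\Phi(X)\xi$.

Choose $\lambda$ with $\Phi(\bar\lambda)\neq0$. Then $x\eta(\lambda)\neq0$, so $x\notin J_\lambda$ and $x\notin\core(I)$.

On the other hand, $x$ kills every $(\partial_{a,\alpha}\eta)(\lambda_j)$. The sequence $h=F(\lambda_j)$ is regular, so Lemma~\ref{taylor} gives
\[
xK_n(J_{\lambda_j})\subset\bigcap_{|a|=n}(h_1^{a_1+1},\dots,h_\ell^{a_\ell+1})=J_{\lambda_j}^{n+1}.
\]
The equality is the usual decomposition of a power of an ideal generated by a regular sequence. Thus $x\in L(J_{\lambda_j})$ for all $j$.
\end{proof}

\begin{example}\label{exq}
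Let $\operatorname{char}k=p$ and $q=p^e$. Let $I=\m$ be the maximal ideal of $R_q$ and take $f_i=u_i$. For every minimal reduction $J$ we have $\m=J+(y)$. Hence a generic element $b$ satisfies $b^q\in J^q$, and $s(\m)\leq q-1$.

For a type with all $\alpha_j<q$ put $x_{a,\alpha}=u^a\prod_jy_j^{q-1-\alpha_j}$. The class $[x_{a,\alpha}y^{\alpha'}/u^{a'+1}]$ is zero unless $\alpha'\leq\alpha$ and $a'\geq a$. As $|a'|=|\alpha'|$ and $|a|=|\alpha|$, these inequalities force $(a',\alpha')=(a,\alpha)$. So \eqref{dual} holds with $\xi=[(y_1\cdots y_c)^{q-1}/u_1\cdots u_\ell]$, and Lemma~\ref{realize} gives
\[
\nu(\m)\geq\delta(\cP_q).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $q=p^e$. Since $q-1\leq s$, Example~\ref{exq} and Theorem~\ref{degen} yield
\[
\delta(\cP_q)\leq\nu(\m)\leq B(c)\leq\delta(\cS).
\]
Parts (a) and (b) now follow from Proposition~\ref{lower} and Theorems~\ref{grid} and~\ref{asym}. If $s=q-1$, then $\cS\subset\cP_q$ by \eqref{deg}. So all four numbers are equal, which proves (c).
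\end{proof}

\begin{example}\label{ex2}
Let $p=2$, $\ell=2$ and $s=1$. The space $\cP_2$ is spanned by $1$, the entries of $Z$ and the $2\times2$ minors of $Z$. After a translation we may take $z_1=0$. The elements of $\cP_2$ vanishing on $C$ are the alternating forms $\omega(Z_1,Z_2)$ in the two rows of $Z$. Such a form vanishes on $z+C$ if and only if both rows of $z$ lie in its radical. A nonzero form whose radical contains $2(t-1)$ general vectors exists exactly when $c-2(t-1)\geq2$. Hence
\[
B(c)=\lfloor c/2\rfloor+1 .
\]
In particular, in characteristic $2$ the maximal ideal of
\[
k[u_1,u_2,y_1,\dots,y_4]_{(u,y)}/(y_1^2,\dots,y_4^2)
\]
has $\ell=2$ and $\nu=3$, contrary to Conjecture~\ref{conj}.
\end{example}

The next construction works in an arbitrary Cohen--Macaulay ring, for instance in a regular local ring of dimension two.

\begin{example}\label{exall}
Let $R$ be Cohen--Macaulay of dimension $d\geq2$ with system of parameters $u_1,\dots,u_d$. Choose $\sigma\in R$ representing a nonzero socle element of $R/(u)$, and put $\xi=[\sigma/u_1\cdots u_d]$. Fix positive integers $c$ and $n$.

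Number the pairs $(j,a)$ with $1\leq j\leq c$, $a\in\mathbb N^2$ and $1\leq|a|\leq n$ by $\iota(j,a)\in\{1,\dots,G\}$. Put $Q=n+1$, $D=(n+1)!\,Q^{G+1}$, and
\[
w_{j,a}=\frac{a_1D}{|a|+1}+Q^{\iota(j,a)},\qquad y_j=\sum_a u_1^{w_{j,a}}u_2^{D+1-w_{j,a}} .
\]
Note that $0<w_{j,a}<D$ and $w_{j,a}\equiv Q^{\iota(j,a)}$ modulo $Q^{G+1}$. Let $f=(u_1^D,u_2^D,u_3,\dots,u_d)$ and
\[
I=(f,y_1,\dots,y_c),\qquad I'=I+(u_1,u_2)^{D+n+1}.
\]
For $I'$ we append the monomials of degree $D+n+1$ in $u_1,u_2$ to the list of the $y_j$. All the $y_j$ are nilpotent in the special fiber ring, because $(u_1,u_2)^{D(D+1)}\subset\m(f)^D$. Moreover
\[
(u_1,u_2)^{(n+1)(D+1)}=(u_1^D,u_2^D)^n(u_1,u_2)^{D+n+1}\subset(f)^nI',
\]
so $r(I')\leq n$.

Let $\Sigma$ be the set of types with $|a|\leq n$, with $a$ supported on the first two coordinates and $\alpha$ on the first $c$. We claim that \eqref{dual} can be satisfied for both $I$ and $I'$. Given $(a,\alpha)\in\Sigma$ with $|a|=m$, set
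\[
x_{a,\alpha}=\sigma u_1^{A_1}u_2^{A_2},\qquad A_1=(a_1+1)D-1-\sum_j\alpha_jw_{j,a},\qquad A_2=2D-2-m-A_1 .
\]
For $m=0$ the sum is empty. The exponents are nonnegative. Indeed, $A_1=D-1-\vartheta+a_1D/(m+1)$ with $0\leq\vartheta<Q^{G+1}$, and hence $A_2\geq D/(m+1)-(m+1)\geq0$.

Let $(a',\alpha')$ be any type and let $m'=|a'|$. Expand $x_{a,\alpha}y^{\alpha'}$ into terms $\sigma u_1^{B_1}u_2^{B_2}$. A term contributes zero to \eqref{dual} unless both numbers $g_i=(a'_i+1)D-1-B_i$ are nonnegative. We have
\[
g_1+g_2\leq(a'_1+a'_2-m')D+m-m' .
\]
Equality holds if no appended monomial occurs in $y^{\alpha'}$; otherwise $m'\geq1$ and the left side is smaller by at least $n$. As $m\leq n<D$, a contribution requires that no appended monomial occur, that $a'_1+a'_2=m'\leq m$, and that $g_1+g_2=m-m'$.

Suppose that a contributing term uses the summand of $y_j$ indexed by $b$ exactly $\beta_{j,b}$ times. Computing $g_1$ modulo $Q^{G+1}$ gives
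\[
g_1+\sum_{j,b}\beta_{j,b}Q^{\iota(j,b)}\equiv\sum_j\alpha_jQ^{\iota(j,a)} .
\]
Both sides are expansions in base $Q$. So $g_1=0$, $\beta_{j,a}=\alpha_j$, and all other $\beta_{j,b}$ vanish. This forces $(a',\alpha')=(a,\alpha)$ and $g_2=0$. The term in question occurs with coefficient $1$ and contributes $\xi$. This proves the claim.
\end{example}

\begin{proof}[Proof of Theorem~\ref{A}]
We use Example~\ref{exall} and Lemma~\ref{realize}. Let $Z$ now be a $2\times c$ matrix, the upper left block of the full matrix of variables. For suitable $c$ and $n$ depending only on $t$ and $p$, and for arbitrary $z_1,\dots,z_t\in k^{2\times c}$, we must find a nonzero $\Phi\in\cP$ of degree at most $n$ that vanishes on all the sets $z_j+C$.

To get reduction number at most $p$, take the ideal $I'$ with $n=p$ and $c=2t+2$. Choose independent vectors $v,v'\in k^c$ orthogonal to all rows of all $z_j$. Let $U_i=Z_i\cdot v$ and $V_i=Z_i\cdot v'$, where $Z_i$ is the $i$th row of $Z$. The coefficient of $S^{p-1}S'$ in $(U_1S+V_1S')^{p-1}(U_2S+V_2S')$ is
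\[
\Phi=U_1^{p-2}(U_1V_2-U_2V_1).
\]
It is a combination of the polynomials $P_{(p-1,1),\alpha}$, as we see by substituting $Y=Sv+S'v'$ in their definition. It is nonzero, it vanishes on $C$, and it is invariant under translation by each $z_j$.

To get $d+2$ generators, take the ideal $I$ with $c=2$ and $n=2(p^t-1)$, and put
\[
\Phi=\prod_{j=1}^t\det(Z-z_j)^{(p-1)p^{j-1}} .
\]
This polynomial has degree $n$ and vanishes on each $z_j+C$. It remains to see that $\Phi\in\cP$. Since $\cP$ is stable under translations, induction on $t$ reduces this to showing that $\det(Z)^{p-1}P_{a,\alpha}^p\in\cP$ for every type.

Let $\pi=(p-1,p-1)$. As $\binom{p-1}{i}^2=1$ in $k$,
\[
P_{\pi,\pi}=\sum_{i=0}^{p-1}(Z_{11}Z_{22})^i(Z_{12}Z_{21})^{p-1-i}=\det(Z)^{p-1}.
\]
The only monomial of degree $2p-2$ in $Y_1,Y_2$ with both exponents congruent to $-1$ modulo $p$ is $Y^\pi$. Taking the coefficient of $Y^{\pi+p\alpha}$ in
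\[
\prod_i(Z_i\cdot Y)^{p-1}\cdot\Bigl(\prod_i(Z_i\cdot Y)^{a_i}\Bigr)^p
\]
therefore gives $P_{\pi+pa,\,\pi+p\alpha}=\det(Z)^{p-1}P_{a,\alpha}^p$, as required.
\end{proof}

\begin{remark}
Two points remain open. For $\ell=2$, Theorem~\ref{C} gives the order of growth of $B(c)$ but not its leading coefficient. That coefficient need not be $\kappa^e$: in Example~\ref{ex2} it is $1/2$, while $\kappa=1/4$. In mixed characteristic Theorems~\ref{A} and~\ref{B}(a) apply, but we have not determined the optimal exponent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{BC} A. T. Blomenhofer and A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\bibitem{CPU} A. Corso, C. Polini and B. Ulrich, The structure of the core of ideals, Math. Ann. 321 (2001), 89--105.

\bibitem{F} L. Fouli, Computing the core of ideals in arbitrary characteristic, J. Algebra 319 (2008), 2855--2867; arXiv:0705.1808.

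\bibitem{FPU} L. Fouli, C. Polini and B. Ulrich, The core of ideals in arbitrary characteristic, Michigan Math. J. 57 (2008), 305--319.

\bibitem{HT} C. Huneke and N. V. Trung, On the core of ideals, Compos. Math. 141 (2005), 1--18.

\bibitem{HySm} E. Hyry and K. Smith, On a non--vanishing conjecture of Kawamata and the core of an ideal, Amer. J. Math. 125 (2003), 1349--1410.

\bibitem{J} F. John, The ultrahyperbolic differential equation with four independent variables, Duke Math. J. 4 (1938), 300--322.

\bibitem{L} J. Lipman, Cohen--Macaulayness in graded algebras, Math. Res. Lett. 1 (1994), 149--157.

\bibitem{LT} J. Lipman and B. Teissier, Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals, Michigan Math. J. 28 (1981), 97--116.

\bibitem{NR} D. G. Northcott and D. Rees, Reductions of ideals in local rings, Proc. Camb. Phil. Soc. 50 (1954), 145--158.

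\bibitem{PU} C. Polini and B. Ulrich, A formula for the core of an ideal, Math. Ann. 331 (2005), 487--503.

\bibitem{RS} D. Rees and J. D. Sally, General elements and joint reductions, Michigan Math. J. 35 (1988), 241--254.

\end{thebibliography}

\end{document}
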